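\documentclass[11pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation and standard facts}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathbf m}
\newcommand{\n}{\mathbf n}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\DeclareMathOperator{\hgt}{ht}

\title{Generic fiber rings without Weierstrass preparation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ and $Y$ be sets of $n\ge1$ and $m\ge1$ variables over an
arbitrary field $K$. Heinzer, Rotthaus and Wiegand determined the
heights of the maximal ideals in four generic fiber rings. The height
is $n-1$ for $K[X]_{(X)}\subset K[[X]]$; it is $n+m-2$ for the subrings
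$K[[X]][Y]_{(X,Y)}$ and $K[Y]_{(Y)}[[X]]$ of $K[[X,Y]]$; and it is $m$
or $n+m-2$ for $K[[X]]\subset K[[X,Y]]$. We give a short proof of their
theorem from textbook facts. The first case is reduced to counting
height-one primes. The other three follow together from an observation
about linear equations with one transcendental parameter.
\end{abstract}

\maketitle

\section{Introduction and Background}

Let $R\subseteq S$ be integral domains. Inverting the nonzero elements
of $R$ in $S$ gives the \emph{generic fiber ring} of the extension,
called the \emph{generic formal fiber ring} of $R$ when $R$ is
Noetherian local and $S$ is its completion. Its maximal ideals
correspond, with the same heights, to the primes $P$ of $S$ that are
maximal with respect to $P\cap R=(0)$.

Fix a field $K$, integers $n,m\ge1$, and independent variables
$X=\{x_1,\dots,x_n\}$ and $Y=\{y_1,\dots,y_m\}$. The extensions that
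concern us are among the following:
\begin{gather*}
A:=K[X]_{(X)}\ \subset\ \widehat A=K[[X]],\\
\widehat A\ \subset\ B:=K[[X]][Y]_{(X,Y)}\ \subset\
C:=K[Y]_{(Y)}[[X]]\ \subset\ T:=K[[X,Y]].
\end{gather*}
The ring $T$ is the completion of both $B$ and $C$.

Matsumura shows in \cite{Mfib} that the generic formal fiber rings of
$A$, $B$ and $C$ have dimensions $n-1$, $n+m-2$ and $n+m-2$. This does
not determine the heights of all their maximal ideals: Rotthaus
\cite{R} and Charters and Loepp \cite{CL} construct excellent local
domains for which these heights differ. For $A$ with $K$ countable,
the heights agree by a result of Heinzer, Rotthaus and Sally
\cite[Proposition 4.10]{HRS}. Heinzer, Rotthaus and Wiegand settle the
general case in \cite[Theorem 1.1]{HRW}. Our purpose is to give a
simpler proof of their theorem, which reads as follows.

\begin{theorem}\label{main}
For each of $A$, $B$ and $C$, the maximal ideals of the generic formal
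fiber ring have a common height. More precisely:
\begin{enumerate}
\item Every prime $P$ of $\widehat A$ maximal with respect to
$P\cap A=(0)$ has height $n-1$.
\item Every prime $P$ of $T$ maximal with respect to $P\cap B=(0)$ has
height $n+m-2$.
\item Every prime $P$ of $T$ maximal with respect to $P\cap C=(0)$ has
height $n+m-2$.
\item Let $P$ be a prime of $T$ maximal with respect to
$P\cap\widehat A=(0)$.
\begin{enumerate}
\item If $n\ge2$, then $\hgt P$ is $m$ or $n+m-2$.
\item If $n=1$, then $\hgt P=m$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The theorem also appears in the monograph \cite{book}, and it is the
input for \cite{HRWpoly}, where part (1) is extended to local domains
essentially of finite type over a field. It arose from a question of
Hochster \cite[Question 1.2]{HRW}, who asked for a description of the
local extensions $R\subseteq S$ of complete local domains in which
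every nonzero prime of $S$ meets $R$ nontrivially. Extensions with
this property are said to have \emph{trivial generic fiber}, or to be
\emph{TGF} \cite{TGF}.

The proof in \cite{HRW} enlarges a given prime to one of the required
height. It puts generators into normal form by changes of variables
and iterated Weierstrass preparation, and follows primes through
finite extensions built separately for $A$, $B$ and $C$. It also uses
Matsumura's upper bound and a theorem of Valabrega on two-dimensional
regular local rings. We need none of these steps. We pass to the
quotient by $P$ and, if its dimension is too large, find one nonzero
ideal that contradicts the maximality of $P$. For parts (2)--(4), the
point is that divisibility in a suitable localization can be tested in
finite-dimensional algebras over $K((t))$. There it is a matter of
linear equations, however singular the quotient may be, so no normal
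form is needed.

Several ingredients come from earlier work. Elements $u-\gamma v$,
with $u,v$ variables and $\gamma$ a transcendental power series, are
used by Matsumura \cite{Mfib} and in \cite[Claim 2.3.1]{HRW}; for
related constructions see Abhyankar and Moh \cite{AM} and Dumitrescu
\cite{D}. Choosing $\gamma$ transcendental over countably many
coefficients is an idea of \cite[Theorem 2.3]{HRW}, the closest
predecessor of our Section 2. Counting primes over a countable field
goes back to \cite{HRS}, and descent to such a field is used for two
variables in \cite[Section 5]{HRW}. Adjoining an indeterminate $z$ to
form a generic element $u-zv$ is a classical device. What we add is
the linear algebra argument of Proposition \ref{pencil}, which applies
to parameters in a possibly singular ring, and the observation that
for part (1) the prime $P$ itself can be descended in one step.

Section 2 lists the standard facts we use and proves the main step,
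Theorem \ref{dichotomy}. Parts (2) and (3) of Theorem \ref{main} are
deduced in Section 3. Part (1) is proved in Section 4, and part (4) in
Section 5.

\section{Variations on a theme of Matsumura}

\begin{notation}\label{facts}
Finite sets count as countable. An ideal disjoint from a
multiplicatively closed set lies in a prime disjoint from that set.
Hence a prime $P$ maximal with respect to $P\cap R=(0)$, for a
subdomain $R$, is maximal among \emph{all} ideals with this property.
Besides prime avoidance and Krull's principal ideal theorem, we use
the following facts from \cite{M}.
\begin{enumerate}
\item[(a)] If $I$ is an ideal of a Noetherian local ring $(E,\m)$,
then $\bigcap_j(I+\m^j)=I$ \cite[Theorem 8.10]{M}.
\item[(b)] Parameters of a Noetherian local ring are analytically
independent: a homogeneous polynomial over the ring that vanishes at a
system of parameters has no unit coefficient \cite[Theorem 14.5]{M}.
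\end{enumerate}
In (c) and (d), $(S,\m)$ is the quotient by a prime ideal of a power
series ring in finitely many variables over $K$.
\begin{enumerate}
\item[(c)] The ring $S$ is catenary, so $\hgt\p+\dim S/\p=\dim S$ for
every prime $\p$ of $S$ \cite[Theorem 17.4]{M}.
\item[(d)] If $a_1,\dots,a_r$ generate an $\m$-primary ideal, then the
substitution $t_i\mapsto a_i$ makes $S$ a finite
$K[[t_1,\dots,t_r]]$-module \cite[Theorem 8.4]{M}.
\end{enumerate}
\end{notation}

We begin with an elementary lemma on extending the coefficient field.
Its second part is well known; compare \cite[Remark 6]{D}.

\begin{lemma}\label{coeff}
\leavevmode
\begin{enumerate}
\item If $k$ is a subfield of $K$ and $J$ is an ideal of $k[[X]]$ with
$J\cap k[X]=(0)$, then $JK[[X]]\cap K[X]=(0)$.
\item The field $K((t))$ has uncountable transcendence degree over $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Applying a $k$-linear map $\lambda\colon K\to k$ to each
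coefficient gives a $k[[X]]$-linear map $K[[X]]\to k[[X]]$. It sends
$JK[[X]]\cap K[X]$ into $J\cap k[X]=(0)$. Thus each coefficient of an
element of $JK[[X]]\cap K[X]$ is killed by every $\lambda$, and so is
zero.

(2) Let $k$ be the prime field of $K$. Since $k$ is countable and
$k[[t]]$ is not, $k[[t]]$ contains an uncountable set algebraically
independent over $k$. Each $\lambda$ as above turns a polynomial
relation over $K$ among members of this set into one over $k$. Again
the coefficients of the relation are killed by every $\lambda$, and so
are zero.
\end{proof}

\begin{proposition}\label{pencil}
Let $K\subset F$ be a field extension of uncountable transcendence
degree. Let $(D,\n)$ be a Noetherian local domain containing $F$, with
$\dim D\ge2$ and $D/\n$ finite over $F$. Let $W\subseteq D$ be a
$K$-subspace of countable dimension, and set
\[
W^*:=\{\,c\in D \mid \text{for each $j\ge1$ there is a unit $s\in D$
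with } sc\in W+\n^j\,\}.
\]
Then there is a nonzero $f\in\n$ with $fD\cap W^*=\{0\}$.
\end{proposition}

\begin{proof}
Let $u,v$ be part of a system of parameters of $D$. Each $D/\n^j$ is
finite-dimensional over $F$; fix a basis of it. In this basis, let
$U_j$ and $V_j$ be the matrices of multiplication by $u$ and $v$, and
let $[w]_j$ be the coordinate vector of the image of $w\in D$. Adjoin
to $K$ the entries of all $U_j$, all $V_j$, and all $[w]_j$ with $w$
in a fixed $K$-basis of $W$. The resulting field $L\subseteq F$ is
countably generated over $K$ and contains the entries of $[w]_j$ for
every $w\in W$ and every $j$. Choose $\gamma\in F$ transcendental over
$L$, and put
\[
f:=u-\gamma v.
\]
Since $u\notin vD$, we have $f\ne0$.

Let $z$ be an indeterminate and let $E:=D[z]_{\n D[z]}$. This is a
Noetherian local ring with maximal ideal $\n E$, and it contains the
field $F(z)$. We claim that, for $w\in W$ and $j\ge1$,
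\begin{equation}\label{transfer}
w\in(u-\gamma v)D+\n^j\quad\Longrightarrow\quad
w\in(u-zv)E+\n^jE. \tag{2.3.1}
\end{equation}
Indeed, the left side says that the linear system
$(U_j-\gamma V_j)\,\xi=[w]_j$ has a solution over $F$. It then has a
solution over $L(\gamma)$, since that field contains all its
coefficients. The $L$-isomorphism $L(\gamma)\cong L(z)$ with
$\gamma\mapsto z$ turns this into a solution $\eta=(\eta_i)$ of
$(U_j-zV_j)\,\eta=[w]_j$ over $L(z)\subseteq E$. If the elements
$e_i\in D$ lift the chosen basis of $D/\n^j$, then
$w\equiv(u-zv)\sum_i\eta_ie_i$ modulo $\n^jE$. This proves
\eqref{transfer}.

Now let $c\in fD\cap W^*$. Given $j$, choose a unit $s\in D$ and
$w\in W$ with $sc-w\in\n^j$. Then \eqref{transfer} applies to $w$ and
gives $c\in(u-zv)E+\n^jE$. As $j$ is arbitrary, $c\in(u-zv)E$ by
\ref{facts}(a). Thus
\[
g(z)\,c=(u-zv)\,h(z)
\]
for some $g,h\in D[z]$, where $g$ has a unit coefficient. Substituting
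$z=u/v$ gives $g(u/v)\,c=0$ in the field of fractions of $D$. But
$v^{\deg g}g(u/v)$ is a homogeneous polynomial in $u,v$ with a unit
coefficient, so it is nonzero by \ref{facts}(b). Therefore $c=0$.
\end{proof}

The next theorem treats the subrings $\widehat A$, $B$ and $C$ of $T$
simultaneously.

\begin{theorem}\label{dichotomy}
Let $R$ be any subring of $C$ that contains $X$. Let $P$ be a prime of
$T$ maximal with respect to $P\cap R=(0)$, and let $S:=T/P$. Then $S$
is a finite $K[[X]]$-module, or $\dim S=2$.
\end{theorem}

\begin{proof}
Regard $R$ as a subring of $S$. By the maximality of $P$, every
nonzero ideal of $S$ contains a nonzero element of $R$. Assume that
$S$ is not finite over $K[[X]]$. By \ref{facts}(d), the ideal $XS$ is
not primary for the maximal ideal $\m$ of $S$, so it lies in a prime
$\p$ with $\dim S/\p=1$. Set $D:=S_{\p}$ and $\n:=\p D$. Then
$\dim S=\dim D+1$ by \ref{facts}(c), and $\dim D\ge1$ because
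$0\ne x_1\in\p$. It remains to exclude $\dim D\ge2$.

Choose $a\in\m\setminus\p$ and map $K[[t]]$ to $S$ by $t\mapsto a$.
By \ref{facts}(d), the induced map $K[[t]]\to S/\p$ is finite, and it
is injective because $\dim S/\p=1$. Hence the nonzero elements of
$K[[t]]$ become units in $D$. Thus $D$ contains $F:=K((t))$, and
$D/\n$ is finite over $F$.

Let $W$ be the image of $K[X,Y]$ in $D$; it has countable dimension
over $K$. Given $c\in C$ and $j\ge1$, let $s\in K[Y]\setminus(Y)$ be a
common denominator for the finitely many terms of $c$ of degree less
than $j$ in $X$. Then $s$ is a unit of $T$ and
$sc\in K[X,Y]+(X)^jT$. Since $X$ maps into $\n$, the image of $C$ in
$D$ lies in $W^*$. In particular $R\subseteq W^*$.

If $\dim D\ge2$, then Lemma \ref{coeff}(2) and Proposition
\ref{pencil} give a nonzero $f\in D$ with $fD\cap R=(0)$. Then
$fD\cap S$ is a nonzero ideal of $S$ containing no nonzero element of
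$R$, a contradiction.
\end{proof}

\section{Implications for the mixed rings $B$ and $C$}

For these two rings the finite case of Theorem \ref{dichotomy} cannot
occur.

\begin{theorem}\label{BC}
Let $R$ be $B$ or $C$, and let $P$ be a prime of $T$ maximal with
respect to $P\cap R=(0)$. Then $\hgt P=n+m-2$.
\end{theorem}

\begin{proof}
If $T/P$ were finite over $K[[X]]$, an equation of integral dependence
for the image of $y_1$ would give a nonzero element of
$P\cap K[[X]][y_1]\subseteq P\cap R$. Hence $\dim T/P=2$ by Theorem
\ref{dichotomy}, and $\hgt P=n+m-2$ by \ref{facts}(c).
\end{proof}

\section{Implications for the localized polynomial ring $A$}

Here we again use elements of the form $u-\gamma v$. This time Lemma
\ref{coeff}(1) lets us work over a countable field and find $\gamma$
by counting.

\begin{theorem}\label{A}
Let $P$ be a prime of $\widehat A$ maximal with respect to
$P\cap A=(0)$. Then $\hgt P=n-1$.
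\end{theorem}

\begin{proof}
The coefficients of a finite set of generators of $P$ lie in a
countable subfield $k$ of $K$. Set $P_0:=P\cap k[[X]]$, so that
$P=P_0\widehat A$. The Noetherian local domain $S_0:=k[[X]]/P_0$
contains the countable ring $k[X]$. We claim that $x_1S_0$ is primary
for the maximal ideal of $S_0$.

Suppose not, and choose a nonunit $u\in S_0$ outside the minimal
primes of $x_1S_0$. No height-one prime then contains both $u$ and
$x_1$. For each $\gamma\in k[[x_1]]$, the element $u-\gamma x_1$ of
$S_0$ is a nonzero nonunit, so it lies in a height-one prime
$\q_\gamma$. These primes are distinct. Indeed, if
$\q_\gamma=\q_\delta$ with $\gamma\ne\delta$, then this prime contains
$(\gamma-\delta)x_1$, which is a unit times a power of $x_1$; it
therefore contains both $x_1$ and $u$.

Thus there are uncountably many $\q_\gamma$. Each of the countably
many nonzero elements of $k[X]$ lies in only finitely many height-one
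primes of $S_0$, so $\q_\gamma\cap k[X]=(0)$ for some $\gamma$. The
preimage $J$ of this prime in $k[[X]]$ properly contains $P_0$ and
satisfies $J\cap k[X]=(0)$. By Lemma \ref{coeff}(1), the ideal
$J\widehat A$ meets $K[X]$, and hence $A$, in $(0)$. It contains $P$,
so it equals $P$. Then $J\subseteq P\cap k[[X]]=P_0$, a contradiction.
This proves the claim.

By the claim, $P_0+x_1k[[X]]$ contains a power of each $x_i$, and
hence so does $P+x_1\widehat A$. Since $x_1\notin P$, the principal
ideal theorem gives $\dim\widehat A/P=1$. Therefore $\hgt P=n-1$ by
\ref{facts}(c).
\end{proof}

\section{The generic fiber of $K[[X]]\subset K[[X,Y]]$}

We finish by applying Theorem \ref{dichotomy} to power series
subrings.

\begin{theorem}\label{power}
Let $P$ be a prime of $T$ maximal with respect to
$P\cap K[[X]]=(0)$. Then either $T/P$ is finite over $K[[X]]$ and
$\hgt P=m$, or else $n\ge2$ and $\hgt P=n+m-2$.
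\end{theorem}

\begin{proof}
Put $S:=T/P$. If $S$ is finite over its subring $K[[X]]$, then
$\dim S=n$ and $\hgt P=m$. Otherwise $\dim S=2$ by Theorem
\ref{dichotomy}, and $\hgt P=n+m-2$. In this case choose a nonunit
$u\in S$ outside the minimal primes of $x_1S$. A minimal prime $\q$ of
$uS$ has height one, so it does not contain $x_1$. By the maximality
of $P$, the contraction $\q\cap K[[X]]$ is a nonzero prime not
containing $x_1$. Since $K[[x_1]]$ has no such prime, $n\ge2$.
\end{proof}

\begin{remark}
Theorem \ref{A} is part (1) of Theorem \ref{main}, Theorem \ref{BC}
gives parts (2) and (3), and Theorem \ref{power} gives part (4). The
proof of Theorem \ref{main} is therefore complete.
\end{remark}

Theorem \ref{dichotomy} does not require $R$ to contain $K$. It
therefore also applies to the extensions in Hochster's construction
\cite[(1.2.1)]{HRW}, with no restriction on the extension of
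coefficient fields.

\begin{corollary}
Let $k$ be a subfield of $K$, and let $P$ be a prime of $T$ such that
$k[[X]]\to S:=T/P$ is injective and TGF. Then $\dim S=2$, or $S$ is a
finite $K[[X]]$-module. In particular, $\dim S\le\max\{2,n\}$.
\end{corollary}

\begin{proof}
The hypothesis says that $P$ is maximal with respect to
$P\cap k[[X]]=(0)$. Apply Theorem \ref{dichotomy} with $R=k[[X]]$.
\end{proof}

\end{document}
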